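\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\RP{{\mathbb R}P}
\def\map{\mathrm{map}}
\def\ev{\mathrm{ev}}
\def\can{\mathrm{can}}
\def\Ext{\mathrm{Ext}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Components of Spaces of Maps Between Spheres]
{Homotopy Types of Components of Spaces of Maps Between Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study G.~W.~Whitehead's problem of classifying the components of $\map(S^m,S^n)$ up to homotopy type, for $m>n$. In each stem $k=m-n$, we solve the problem for all sufficiently large $n$ such that none of $n,\dots,n+k+1$ is a power of $2$. In these dimensions, the components of $\alpha$ and $\beta$ are homotopy equivalent exactly when the Whitehead products $[\alpha,\iota_n]$ and $[\beta,\iota_n]$ agree up to sign. For every even $n\geq 2k+3$, we show that the homotopy type of a component determines $2\alpha$ up to sign. The main step is a desuspension theorem for stable maps, which we prove using the Segal conjecture and the Tate-valued Frobenius. An example shows that the criterion fails outside the stable range.
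\end{abstract}

\maketitle

\section{Introduction: Statement of Results}\label{sec:intro}

For $\alpha\in\pi_m(S^n)$, write $M_\alpha=\map(S^m,S^n;\alpha)$ for the component of $\alpha$ in the space of (unbased) maps $S^m\to S^n$. Evaluating at the basepoint gives the \emph{evaluation fibration}
$$\ev\colon M_\alpha\to S^n.$$
Let $\iota\in\pi_n(S^n)$ be the class of the identity, and let $[\alpha,\iota]\in\pi_{m+n-1}(S^n)$ be the Whitehead product.

The problem of deciding when two components of a function space have the same homotopy type goes back to G.~W.~Whitehead \cite{Whi46}, who found inequivalent components in $\map(S^2,S^2)$. Hansen \cite{Han74a} solved it for $m=n$, where $M_\alpha\simeq M_\beta$ if and only if $[\alpha,\iota]=\pm[\beta,\iota]$. The case $m>n$ is recorded as open in the survey \cite[\S2.1]{Smi10}.

Hansen's condition is sufficient for all $m$ and $n$ \cite{Han74b,LS08}. Calculations of Whitehead products, such as those of \cite{GM08}, therefore bound the number of homotopy types from above; see \cite{GdM14} for estimates in stems up to $13$. Necessity is harder, because a homotopy equivalence $M_\alpha\to M_\beta$ need not respect the evaluation fibrations. The classical invariant is the group
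$$\pi_{n-1}(M_\alpha)\cong\pi_{m+n-1}(S^n)/\langle[\alpha,\iota]\rangle .$$
It is enough when there are very few Whitehead products, as in stems $1$ and $2$. But it cannot separate two generators of one cyclic subgroup, and it need not separate different subgroups of the same order.

We show that Hansen's condition is necessary in every stem, for almost all $n$. Call $n$ \emph{$k$-regular} if none of $n,n+1,\dots,n+k+1$ is a power of $2$.

\begin{introtheorem}\label{thm:main}
Fix $k\geq1$. For all sufficiently large $k$-regular $n$, and all $\alpha,\beta\in\pi_{n+k}(S^n)$, the following are equivalent:
\begin{enumerate}
\item $M_\alpha$ and $M_\beta$ are homotopy equivalent;
\item their evaluation fibrations are fibre homotopy equivalent;
\item $[\alpha,\iota]=\pm[\beta,\iota]$.
\end{enumerate}
\end{introtheorem}

So, in a fixed stem, only $O(\log x)$ of the dimensions $n\leq x$ are left undecided. In the other dimensions the number of homotopy types is given by a periodic function of $n$ (Corollary~\ref{cor:count}). For even $n$ we also have a result with an explicit range and no excluded dimensions. It leaves an ambiguity of order at most $2$.

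\begin{introtheorem}\label{thm:even}
Let $k\geq1$, let $n\geq 2k+3$ be even, and let $\alpha,\beta\in\pi_{n+k}(S^n)$. If $M_\alpha\simeq M_\beta$, then $2\alpha=\pm2\beta$. In particular, if $\alpha$ and $\beta$ have odd order, then $M_\alpha\simeq M_\beta$ if and only if $\alpha=\pm\beta$.
\end{introtheorem}

Some lower bound on $n$ is needed in both theorems: Example~\ref{ex:unstable} gives equivalent components whose Whitehead products do not agree up to sign. We do not know whether regularity is needed in Theorem~\ref{thm:main}.

The proofs begin from the observation that the Whitehead square $[\iota,\iota]$ appears as an element of $\pi_{n-k-1}(M_\alpha)$, and that composition with $\alpha$ annihilates it there. An equivalence of components may alter this element by a class from the stable $(n-1)$-stem, about which little is known. We control the error with the following theorem. For $K$ a finite spectrum and $n$ large, $\Sigma^{2n}K$ is the suspension spectrum of a unique simply connected homotopy type, which we denote by the same symbol.

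\begin{introtheorem}\label{thm:desusp}
Let $K$ be a finite spectrum with cells in dimensions between $0$ and $\kappa$. For all sufficiently large $n$ such that none of $n+1,\dots,n+\kappa+1$ is a power of $2$, every stable map $\Sigma^{2n}K\to S^n$ is induced by a map of spaces.
\end{introtheorem}

For $K=S^0$, this amounts to Adem's theorem \cite{Ade52} that Hopf invariant one can occur only in dimensions that are powers of $2$. Our proof lifts Hopf invariants to projective spectra with negative cells, as in Mahowald's theory of the root invariant \cite{MR93}. It then compares a Thom class with its image under an operation, in the manner of Adams' cannibalistic classes \cite{Ada65}. The operation we use is the Tate-valued Frobenius of Nikolaus and Scholze \cite{NS18}.

In Section~\ref{sec:compare} we prove Theorem~\ref{thm:even} and deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:desusp}. The proof of Theorem~\ref{thm:desusp} has two parts. Section~\ref{sec:adams} treats those $n$ whose binary expansion is complicated, and Section~\ref{sec:frob} treats those that lie near a multiple of a high power of $2$. Section~\ref{sec:conseq} counts homotopy types and gives examples.

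\section{Comparing Two Components}\label{sec:compare}

Throughout, $m=n+k$ with $k\geq1$ and $n\geq2$. Function spaces are compactly generated, and those we consider have the homotopy type of CW complexes. We write $F_\alpha$ for the fibre of $\ev\colon M_\alpha\to S^n$, and $\pi_k^s$ for the stable $k$-stem.

We first recall the known half of Theorem~\ref{thm:main}. The argument, which lets maps into the space of self-equivalences of $S^n$ act on the function space, is that of \cite{LS08}.

\begin{proposition}[\cite{Han74b,LS08}]\label{prop:suff}
If $[\alpha,\iota]=\pm[\beta,\iota]$, then the evaluation fibrations of $M_\alpha$ and $M_\beta$ are fibre homotopy equivalent.
\end{proposition}

\begin{proof}
Precomposition with a based reflection identifies $M_\beta$ with $M_{-\beta}$ over $S^n$. So we may suppose that $[\alpha-\beta,\iota]=0$. Then there is a map $A\colon S^m\times S^n\to S^n$ that restricts to $\alpha-\beta$ on the first axis and to the identity on the second. The map $(x,y)\mapsto(x,A(x,y))$ is a fibre homotopy equivalence over $S^m$. It therefore induces a self-equivalence $f\mapsto A\circ(1,f)$ of its space of sections, $\map(S^m,S^n)$. This self-equivalence commutes with $\ev$, and it carries $M_\beta$ to the component of $(\alpha-\beta)+\beta$.
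\end{proof}

For the rest of the section, assume $n\geq2k+3$ and put $b=n-k-1$. Since $b\geq k+2$, suspension identifies $\pi_{i+k}(S^i)$ with $\pi_k^s$ for all $i\geq b$, and every element of these groups is a suspension. We use one symbol for a class and all its suspensions. Put
$$w=[\iota,\iota]\in\pi_{2n-1}(S^n).$$
We need three standard facts (see \cite{Whi78} for the first two).
\begin{itemize}
\item Composition $\pi_{2n-1}(S^n)\times\pi_k^s\to\pi_{2n+k-1}(S^n)$ is biadditive, and $[\alpha,\iota]=\pm\,w\circ\alpha$.
\item The class $w$ generates the kernel of $\pi_{2n-1}(S^n)\to\pi^s_{n-1}$. If $n$ is odd, then $2w=0$. If $n$ is even, then $\pi_{2n-1}(S^n)$ has rank one and $w$ has Hopf invariant $\pm2$.
\item Translation and adjunction give isomorphisms $\pi_i(F_\alpha)\cong\pi_{m+i}(S^n)$ for $i\geq1$, compatible up to sign with composition. Under them, the connecting map of the evaluation fibration sends $\iota$ to $\pm[\alpha,\iota]$ \cite{Whi46}.
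\end{itemize}

\begin{proposition}\label{prop:compare}
If $M_\alpha\simeq M_\beta$, then $w\circ\alpha$ and $w\circ\beta$ have the same order, and there is an automorphism $\psi$ of the group $\pi_{2n-1}(S^n)$ such that
$$\psi(w)\circ\alpha=\pm\,w\circ\beta .$$
\end{proposition}

\begin{proof}
Let $\phi\colon M_\alpha\to M_\beta$ be a homotopy equivalence, which we may take to be based. As $b\leq n-2$, we have
$$\pi_b(M_\alpha)\cong\pi_b(F_\alpha)\cong\pi_{2n-1}(S^n),$$
and likewise for $\beta$. Let $\psi$ be the automorphism induced by $\phi$ on this group.

In the exact sequence
$$\pi_{2n+k}(S^n)\to\pi_n(M_\alpha)\xrightarrow{\ev_\#}\pi_n(S^n)\to\pi_{2n+k-1}(S^n)\to\pi_{n-1}(M_\alpha)\to0,$$
the first and fourth groups are finite. Counting the elements of $\pi_{n-1}$ shows that $w\circ\alpha$ and $w\circ\beta$ have the same order, say $d$. Thus $\ev_\#$ identifies both $\pi_n(M_\alpha)/\text{torsion}$ and $\pi_n(M_\beta)/\text{torsion}$ with $d\Z\subseteq\pi_n(S^n)$. It follows that
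\begin{equation}\label{eq:degree}
\ev_\#\circ\phi_\#=\pm\,\ev_\#\qquad\text{on }\pi_n(M_\alpha).
\end{equation}

Let $C_\alpha=S^b\cup_\alpha e^n$, with pinch map $p\colon C_\alpha\to S^n$. One of the two generators of $\pi_n(M_\alpha,F_\alpha)\cong\pi_n(S^n)$ has boundary $w\circ\alpha$, where $w$ is now regarded as an element of $\pi_b(F_\alpha)$. This generator defines a map $g\colon C_\alpha\to M_\alpha$ that restricts to $w$ on $S^b$, with $\ev\circ g\simeq(\pm\iota)\circ p$.

Deform $\phi\circ g$ so that it maps $S^b$ into $F_\beta$. There it represents $\psi(w)$. The top cell then gives an element $e\in\pi_n(M_\beta,F_\beta)\cong\Z$, and we have
$$\psi(w)\circ\alpha=\pm e\,(w\circ\beta),\qquad \ev\circ\phi\circ g\simeq(e\iota)\circ p .$$
Because $\alpha$ has finite order, some $\xi\in\pi_n(C_\alpha)$ has $p_\#(\xi)\neq0$. Applying \eqref{eq:degree} to $g_\#(\xi)$ gives $e=\pm1$.
\end{proof}

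\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $H\colon\pi_i(S^n)\to\pi_i(S^{2n-1})$ be the James--Hopf invariant. It satisfies $H(y\circ\alpha)=H(y)\circ\alpha$, since $\alpha$ is a suspension. The automorphism $\psi$ acts by $\pm1$ on $\pi_{2n-1}(S^n)/\text{torsion}\cong\Z$, so $H(\psi(w))=\pm H(w)=\pm2$. Applying $H$ to the identity of Proposition~\ref{prop:compare} gives $2\alpha=\pm2\beta$. The last assertion follows from this and Proposition~\ref{prop:suff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:desusp}]
Proposition~\ref{prop:suff} shows that (3) implies (2), and (2) clearly implies (1).

For $\theta\in\pi^s_k$, let $K_\theta=S^0\cup_\theta e^{k+1}$. Apply Theorem~\ref{thm:desusp} to each of these finitely many spectra, with $\kappa=k+1$ and with $n-1$ in place of $n$. For all large $k$-regular $n$, we find that every stable map
$$S^{2n-2}\cup_\theta e^{2n+k-1}\to S^{n-1}$$
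is induced by a map of spaces. Fix such an $n\geq 2k+3$, assume (1), and put $y=\psi(w)$.

The class $y\circ\alpha=\pm\,w\circ\beta$ is stably trivial. So the stable class of $y$, regarded as a stable map $S^{2n-2}\to S^{n-1}$, extends over $S^{2n-2}\cup_\alpha e^{2n+k-1}$. Represent an extension by a map of spaces, restrict this map to the bottom cell, and suspend once. We obtain a class
$$t\in\Sigma\pi_{2n-2}(S^{n-1})\subseteq\pi_{2n-1}(S^n)$$
that is stably equal to $y$ and satisfies $t\circ\alpha=0$. Hence $y=t+cw$ for some integer $c$, and
$$c\,(w\circ\alpha)=\pm\,w\circ\beta .$$

If $n$ is even, then $t$ has finite order, since $\pi_{2n-2}(S^{n-1})$ is finite. Also $y\equiv\pm w$ modulo torsion, and $w$ has infinite order. So $c=\pm1$. If $n$ is odd, then $w\circ\alpha$ and $w\circ\beta$ have the same order, which is $1$ or $2$. The displayed identity then forces them to be equal. In both cases (3) holds.
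\end{proof}

\section{Hopf Invariants and Adams Filtration}\label{sec:adams}

We write $\{X,Y\}$ for stable homotopy classes, $S$ for the sphere spectrum, and $\tau_{\leq i}$, $\tau_{\geq i}$ for Postnikov sections and covers. Let $L$ be the canonical line bundle over $\RP^\infty$. For $a\in\Z$, let $P_a$ be the Thom spectrum of $aL$. It has one cell in each dimension $\geq a$, and there are collapse maps $P_a\to P_{a'}$ for $a\leq a'$. If $a$ is odd, then the homotopy groups of $P_a$ are finite $2$-groups.

For $a\geq1$, the quadratic construction on $S^a$ is $\Sigma^aP_a$. Composition with the James--Hopf map $QS^a\to Q\Sigma^aP_a$ defines, for each finite complex $Z$, a function
$$h_a\colon\{Z,S^a\}\to\{Z,\Sigma^aP_a\}.$$
It has the following properties (see \cite{Mil74,Kuh82} and \cite[\S1.5]{Rav86}).
\begin{enumerate}
\item[(H1)] It is natural for maps of spaces in the variable $Z$, and additive when $Z$ is a suspension.
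\item[(H2)] Up to sign, $h_{a+1}(\Sigma f)$ is the image of $\Sigma h_a(f)$ under the collapse $P_a\to P_{a+1}$.
\item[(H3)] The sequence $S^a\to QS^a\to Q\Sigma^aP_a$ behaves as a fibre sequence for maps from complexes of dimension at most $3a-3$. In particular, if $\dim Z\leq3a-3$, then $f$ is induced by a map of spaces if and only if $h_a(f)=0$.
\end{enumerate}

Fix $K$ and $\kappa$ as in Theorem~\ref{thm:desusp}, and let $n\geq\kappa+3$. By the Freudenthal theorem, $\Sigma^nK$ is the suspension spectrum of a finite complex with cells in dimensions $n,\dots,n+\kappa$. So for $f\in\{\Sigma^nK,S^0\}$ we may form $h_1(\Sigma f)$, and regard it as an element of $\{\Sigma^nK,P_1\}$. For $a\geq1$, let
$$H_a(f)\in\{\Sigma^nK,P_a\}$$
be its image under the collapse. By (H1) and (H2), $H_a$ is a homomorphism and $\Sigma^aH_a(f)=\pm h_a(\Sigma^af)$. By (H3), the conclusion of Theorem~\ref{thm:desusp} holds for $n$ if and only if $H_n=0$.

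Let $\omega(n)$ be the least number of terms in an expression of $n$ as a sum of numbers $\pm2^i$. Then $\omega(n+n')\leq\omega(n)+\omega(n')$, and $\omega(n)\leq|n|$.

\begin{proposition}\label{prop:weight}
There is a number $\omega_0$, depending only on $\kappa$, such that $H_n=0$ whenever $n\geq\kappa+3$ and $\omega(n)>\omega_0$.
\end{proposition}

\begin{proof}
Both $\{\Sigma^nK,S^0\}$ and $\{\Sigma^nK,P_1\}$ are finite, and the second is a $2$-group. So it suffices to consider a $2$-primary class $f$. Such a class lifts to $X_0$, the $2$-primary summand of $\tau_{\geq1}S$. Take a minimal mod $2$ Adams resolution
$$X_{s+1}\to X_s\to G_s\qquad(s\geq0).$$
Here $G_s$ is a wedge of suspensions of $H\F_2$, and $H^*(G_s)\to H^*(X_s)$ is onto. Let $\mathcal A$ be the Steenrod algebra. The cofibre sequence $\tau_{\geq1}S\to S\to H\Z$ shows that $G_s$ is $0$-connected, with
$$\pi_i(G_s)\cong\Ext_{\mathcal A}^{s+1,\,s+1+i}(\F_2,\F_2)\qquad(i>0).$$

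We use two facts about these groups. First, by Adams' vanishing line \cite[\S3.4]{Rav86}, the connectivity of $G_s$, and hence that of $X_s$, tends to infinity with $s$. Fix $s_0$ such that $X_{s_0}$ is $(\kappa+1)$-connected. Second, by the May spectral sequence \cite[\S3.2]{Rav86}, $\Ext_{\mathcal A}^{s,t}(\F_2,\F_2)$ vanishes unless $t$ is a sum of $s$ numbers of the form $2^i(2^j-1)$. In particular, it vanishes if $\omega(t)>2s$.

Let $a$ be whichever of $n-1$ and $n$ is odd, and put $Y=\tau_{\leq n+\kappa}P_a$. Then $\{\Sigma^nK,P_a\}\cong\{\Sigma^nK,Y\}$. By the Atiyah--Hirzebruch spectral sequence, $\pi_*(Y)$ has order at most $2^r$, for some $r$ that depends only on $\kappa$. So $Y$ is an iterated extension of at most $r$ suspensions of $H\F_2$. Each map $X_{s+1}\to X_s$ is zero in mod $2$ cohomology. By induction on the number of extensions, every map $X_{s_0}\to Y$ therefore becomes null on $X_{s_1}$, where $s_1=s_0+r$.

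Put $\omega_0=3s_1+\kappa$, and suppose that $\omega(n)>\omega_0$. If $s<s_1$ and $n\leq i\leq n+\kappa$, then
$$\omega(s+1+i)\geq\omega(n)-(s_1+\kappa)>2(s+1),$$
and so $\pi_i(G_s)=0$. Thus $\{\Sigma^nK,G_s\}=0$ for $s<s_1$, and $f$ lifts to $X_{s_1}$.

Let $X$ be a finite $(n+\kappa+1)$-skeleton of $X_{s_0}$ with no cells below dimension $\kappa+2$. The composite $\Sigma^nK\to X_{s_1}\to X_{s_0}$ factors through a map $g\colon\Sigma^nK\to X$. The cells of $\Sigma^aX$ lie in dimensions between $a+\kappa+2$ and $2a+\kappa+2$. By the Freudenthal theorem, $\Sigma^aX$ is the suspension spectrum of a finite complex, and $\Sigma^ag$ is induced by a map of spaces. Applying (H1) to the stable map $\Sigma^aX\to S^a$ gives
$$H_a(f)=h\circ g\qquad\text{for some }h\colon X\to P_a .$$
The composite $X\to P_a\to Y$ extends over $X_{s_0}$, because $Y$ has no homotopy above degree $n+\kappa$. This extension is null on $X_{s_1}$. Hence $H_a(f)=0$, and so $H_n(f)=0$.
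\end{proof}

\section{Hopf Invariants and the Tate-Valued Frobenius}\label{sec:frob}

It remains to treat dimensions $n=N-c$, where $c$ is fixed and $N$ is divisible by a high power of $2$. We first collect what we need from the Segal conjecture and from Tate cohomology.

\subsection{Two Consequences of the Segal Conjecture}

We use the following form of the Segal conjecture, in genuine equivariant spectra. \emph{If $V$ is $C_2$ or $C_2\times C_2$, and $W$ is a non-zero real representation of $V$, then $\holim_D\,(S^{-DW})^V$ has trivial $2$-completion.} Indeed, this spectrum is $F(S^{\infty W},S)^V$, the space $S^{\infty W}$ is non-equivariantly contractible, and $S\to F(EV_+,S)$ is a $2$-adic equivalence. The last fact is due to Lin \cite{Lin80} for $C_2$; for $C_2\times C_2$ see \cite{AGM85,Car84}.

Let $\sigma$ be the sign representation of $C_2$, and put $\widetilde E=S^{\infty\sigma}$. There is a cofibre sequence $EC_{2+}\to S^0\to\widetilde E$, and $(EC_{2+}\wedge S^{-d\sigma})^{C_2}\simeq P_{-d}$. For $d\in\Z$, define $\lambda_d\colon S^{-1}\to P_{-d}$ by desuspending the composite
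\begin{equation}\label{eq:lambda}
S^0\to\widetilde E^{\,C_2}\simeq(\widetilde E\wedge S^{-d\sigma})^{C_2}\to\Sigma P_{-d}.
\end{equation}
These maps are compatible with the collapse maps. Lin's theorem says that the resulting map $S^{-1}\to\holim_dP_{-d}$ is a $2$-completion. Put
$$\mu_d=\Sigma\lambda_d\wedge\lambda_d\colon S^{-1}\to\Sigma P_{-d}\wedge P_{-d}.$$

\begin{lemma}\label{lem:segal}
Let $C$ be a finite spectrum and $d$ an odd positive integer. For all sufficiently large odd $D\geq d$, the following hold.
\begin{enumerate}
\item[(a)] Every element in the image of $\{C,P_{-D}\}\to\{C,P_{-d}\}$ has the form $\lambda_d\circ z$, with $z\in\{C,S^{-1}\}$.
\item[(b)] If $z\in\{C,S^{-1}\}$ and $\mu_D\circ z=0$, then $\lambda_d\circ z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the $2$-adic completion of $\{C,S^{-1}\}$. For odd $D$ the groups $\{C,P_{-D}\}$ are finite, and their inverse limit is $\Gamma$ by Lin's theorem. Their images in $\{C,P_{-d}\}$ therefore stabilize at the image of $\Gamma$. This is also the image of $\{C,S^{-1}\}$, which proves (a).

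For (b), we claim that the map $S^{-1}\to\holim_D\Sigma P_{-D}\wedge P_{-D}$ given by the $\mu_D$ has a retraction after $2$-completion. Granting this, the kernels of
$$(\mu_D)_*\colon\Gamma\to\{C,\Sigma P_{-D}\wedge P_{-D}\}\qquad(D\text{ odd})$$
form a decreasing sequence of open subgroups with zero intersection. As $\Gamma$ is compact, they eventually lie in the open subgroup $\ker(\lambda_d)_*$. This gives (b).

To prove the claim, let $V=C_2\times C_2$. Let $\sigma_1,\sigma_2$ be the pullbacks of $\sigma$ along the projections, and put $\sigma_3=\sigma_1\otimes\sigma_2$ and $W=\sigma_1\oplus\sigma_2$. For a $V$-spectrum $X$, let $\Theta(X)$ be the $2$-completion of
$$\holim_D\,(X\wedge S^{-DW})^V .$$
This is an exact functor. Write $\widetilde E_i=S^{\infty\sigma_i}$. The cofibres of $S^0\to\widetilde E_1$ and $S^0\to\widetilde E_2$ have smash product $\Sigma^2EV_+$, and
$$\Theta(\Sigma^2EV_+)\simeq\holim_D\Sigma P_{-D}\wedge\Sigma P_{-D}.$$
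The tower defining $\Theta(\widetilde E_1\wedge\widetilde E_2)$ is constant. By \eqref{eq:lambda}, the suspension of the map in our claim is the composite
$$S^0\to\Theta(\widetilde E_1\wedge\widetilde E_2)\to\Theta(\Sigma^2EV_+),$$
in which the first map is the unit.

For $i=1,2$, put $B_i=\widetilde E_i\wedge\widetilde E_3$, and let $\overline B_i$ be the cofibre of $S^0\to B_i$. We have a commutative square
$$\xymatrix{\widetilde E_1\wedge\widetilde E_2\ar[r]\ar[d]&\Sigma^2EV_+\ar[d]\\
B_1\wedge B_2\ar[r]&\overline B_1\wedge\overline B_2,}$$
in which the fibre of the bottom map is built from $S^0$, $B_1$ and $B_2$.

The Segal conjecture for $V$ gives $\Theta(S^0)=0$. Next, let $A=\ker\sigma_2$. The fixed points of a subgroup of $V$ on $B_1$ are $S^0$ if the subgroup contains $A$, and are contractible otherwise. So smashing with $B_1$ takes geometric $A$-fixed points, and
$$(B_1\wedge S^{-DW})^V\simeq(S^{-D\sigma_2})^{V/A}.$$
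Thus $\Theta(B_1)=0$ by the Segal conjecture for $V/A$, and similarly $\Theta(B_2)=0$. Hence $\Theta$ takes the bottom map of the square to an equivalence.

Finally, smashing with $B_1\wedge B_2$ takes geometric $V$-fixed points, so the unit $S^0\to\Theta(B_1\wedge B_2)$ is a $2$-completion. The right-hand map of the square thus induces the required retraction.
\end{proof}

\subsection{Thom Classes for a Truncated Sphere}

Fix $\ell\geq1$, and let $R$ be the $E_\infty$-ring spectrum $\tau_{\leq\ell}S$. We call an element of $\{C,R\wedge Y\}$ \emph{spherical} if it is in the image of the Hurewicz map
$$\{C,Y\}\to\{C,R\wedge Y\}.$$
By connectivity:
\begin{enumerate}
\item[(R)] The Hurewicz map is bijective if $Y$ is $(a-1)$-connected and $\dim C\leq a+\ell$.
\end{enumerate}

If $q$ is a sufficiently large power of $2$, then $qL$ is trivial over $\RP^{\ell+1}$. The resulting Thom class on the $(q+\ell+1)$-skeleton of $P_q$ extends, without obstruction, to a Thom class $U\in R^q(P_q)$. Fix such a $q$ and any Thom class $U$, and let $u\in R^q(\RP^\infty)$ be its Euler class. Multiplication by $U^s$ gives $R$-linear Thom equivalences
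$$\Phi^s\colon R\wedge P_{a+sq}\to\Sigma^{sq}R\wedge P_a\qquad(a\in\Z,\ s\geq 0),$$
compatible with the collapse maps. Cap product with $u^s$ on $R\wedge P_a$ is the collapse to $R\wedge P_{a+sq}$ followed by $\Phi^s$.

Let $T=R^{tC_2}$ be the Tate spectrum for the trivial action. There are two maps of $E_\infty$-rings
$$\can,\ \varphi\colon R\to T,$$
the canonical map and the Tate-valued Frobenius, and both are natural in $R$ \cite[\S IV.1]{NS18}. Since both preserve the unit, they agree on spherical elements. For $H\F_2$ in place of $R$, we have $\pi_*(H\F_2^{tC_2})=\F_2[t^{\pm1}]$ with $t$ of degree $-1$, and
\begin{equation}\label{eq:square}
\varphi(x)=\textstyle\sum_i\mathrm{Sq}^i(x)\,t^{-i}
\end{equation}
on mod $2$ cohomology classes \cite[Th.~IV.1.15]{NS18}.

We regard $T$ as an $R$-module by means of $\can$, and use two standard pieces of structure \cite{GrM95}. First, the Euler class $u$, viewed in $R^q(BC_2)=\pi_{-q}(R^{hC_2})$, maps to a unit $v\in\pi_{-q}(T)$. Second, the construction \eqref{eq:lambda}, applied to $F(EC_{2+},R)$ in place of the sphere, gives $R$-linear maps
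$$\partial_D\colon T\to\Sigma R\wedge P_{-D}\qquad\text{with}\qquad\partial_D\circ\can=R\wedge\Sigma\lambda_D .$$

\begin{lemma}\label{lem:cannibal}
If $2^\ell$ divides $j$, then
$$\varphi(U^j)=\big(1+v^{-1}\can(u)\big)^j\cdot\can(U^j)\qquad\text{in }T^{jq}(P_{jq}).$$
\end{lemma}

\begin{proof}
By the Thom isomorphism, $\varphi(U)=\rho\cdot\can(U)$ for a unique element $\rho$ of the commutative ring $T^0(\RP^\infty)$. Let $J$ be the kernel of the map from this ring to $(H\F_2^{tC_2})^0(\RP^\infty)$. Then $2\in J$. If $x$ is the generator of $H^1(\RP^\infty;\F_2)$, then $U$ and $u$ reduce to $x^q$, and $v$ reduces to $t^q$. By \eqref{eq:square}, $\varphi(x^q)=(1+x^qt^{-q})\,x^q$. Hence
$$\rho\equiv1+v^{-1}\can(u)\pmod J .$$

We check that $J^{\ell+1}=0$. Multiplication by $2$ is null on the ring spectrum $H\Z^{tC_2}$, since $\pi_0(H\Z^{tC_2})=\Z/2$. So $H\Z^{tC_2}\to H\F_2^{tC_2}$ is split injective. Consequently every element of $J$ lifts to $I^{tC_2}$, where $I=\tau_{\geq1}R$ is the fibre of $R\to H\Z$. The Tate construction is lax monoidal, so a product of $\ell+1$ such elements factors through the map induced by $I^{\wedge(\ell+1)}\to R$. That map is null, as its source is $\ell$-connected.

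Since $2\in J$, a congruence $a\equiv a'\pmod J$ implies $a^{2^i}\equiv(a')^{2^i}\pmod{J^{i+1}}$ for all $i$. Taking $i=\ell$ gives $\rho^j=(1+v^{-1}\can(u))^j$.
\end{proof}

The powers of $2$ enter through the next lemma.

\begin{lemma}\label{lem:frob}
Let $e\geq0$, let $C$ be a finite spectrum of dimension at most $e$, and let $D$ be an odd positive integer with $\ell\geq2D+e$ and $q>D+e$. Let $N=jq$, where $j>0$ is divisible by $2^\ell$ and is not a power of $2$. Given $z\in\{C,S^{-1}\}$, let $y\in\{C,R\wedge P_{1-N}\}$ be the Hurewicz image of $\lambda_{N-1}\circ z$. If $y=\Phi^j(g)$ for a spherical element $g\in\{\Sigma^NC,R\wedge P_1\}$, then $\mu_D\circ z=0$.
\end{lemma}

\begin{proof}
Both $g$ and $y$ are spherical, so $\varphi(g)=\can(g)$ and $\varphi(y)=\can(y)$. As $\varphi$ is a ring map, $\varphi(y)$ is obtained from $\varphi(g)$ by the Thom equivalence for the class $\varphi(U^j)$. Lemma~\ref{lem:cannibal} now gives
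$$\can(y)=\big(1+v^{-1}\can(u)\big)^j\cap\can(y)\qquad\text{in }\{C,T\wedge P_{1-N}\}.$$
Let $r$ be the largest power of $2$ that divides $j$. Subtracting $\can(y)$ and multiplying by $v^r$, we obtain
\begin{equation}\label{eq:relation}
\sum_{s=1}^{j}\binom js\,v^{\,r-s}\,\can(u^s\cap y)=0 .
\end{equation}

Since $j$ is not a power of $2$, we have $j\geq3r$, and so $1-N<-rq-D$. We may therefore apply to \eqref{eq:relation} the smash product of $\partial_D$ with a collapse map,
$$T\wedge P_{1-N}\longrightarrow(\Sigma R\wedge P_{-D})\wedge P_{-rq-D}.$$
We consider the terms in turn.

For $s>r$, the image of $u^s\cap y$ under the collapse lies in $\{C,\Sigma^{sq}R\wedge P_{-rq-D}\}$. This group is zero, because the target has no homotopy below degree $q-D>e$.

For $s<r$, consider the map $\partial_D\circ v^{\,r-s}\circ\can$ on $R$. It is $R$-linear, so it is determined by an element of $\pi_{-(r-s)q}(\Sigma R\wedge P_{-D})$. This group is zero, because $q>D$. So these terms also vanish.

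For $s=r$, the collapse takes $u^r\cap y$ to $\Phi^r$ of the image of $y$ in $R\wedge P_{-D}$. That image is the Hurewicz image of $\lambda_D\circ z$. Also $\partial_D\circ\can=R\wedge\Sigma\lambda_D$. So, after inverting the $R$-linear equivalence $\Phi^r$, this term becomes $\binom jr$ times the Hurewicz image of $\mu_D\circ z$.

It follows from (R) that $\binom jr\,\mu_D\circ z=0$ in the finite $2$-group $\{C,\Sigma P_{-D}\wedge P_{-D}\}$. The coefficient $\binom jr$ is odd, and the lemma follows.
\end{proof}

\subsection{Proof of the Desuspension Theorem}

We return to the spectrum $K$ and the homomorphisms $H_a$ of Section~\ref{sec:adams}.

\begin{proposition}\label{prop:near}
For each $c\in\Z$ there is a power $Q$ of $2$ with the following property. Let $N$ be a positive multiple of $Q$, and put $n=N-c$. Then $H_n=0$, except possibly when $N$ is a power of $2$ and $1\leq c\leq\kappa+1$.
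\end{proposition}

\begin{proof}
Put $C=\Sigma^{-c}K$ and $e=\kappa+|c|$. The cells of $C$ lie in dimensions between $-c$ and $\kappa-c\leq e$. We make the following choices, in order.
\begin{enumerate}
\item[(i)] Using Lemma~\ref{lem:segal}(b) for some odd positive $d\geq c$, choose an odd $D>0$ such that $\mu_D\circ z=0$ implies $\lambda_c\circ z=0$, for all $z\in\{C,S^{-1}\}$.
\item[(ii)] Put $\ell=2D+e$ and $R=\tau_{\leq\ell}S$.
\item[(iii)] Choose an odd $d_1>\ell+|c|$. Using Lemma~\ref{lem:segal}(a), choose $d_2\geq d_1$ such that the image of $\{C,P_{-d_2}\}$ in $\{C,P_{-d_1}\}$ is contained in $\lambda_{d_1}\circ\{C,S^{-1}\}$.
\item[(iv)] Put $R'=\tau_{\leq d_2+e}S$. Choose a power $q>d_2+e$ of $2$ for which $qL$ has an $R'$-Thom class, and let $U$ be the image of this class under $R'\to R$.
\end{enumerate}
Put $Q=2^\ell q$, and let $N=jq$ be a positive multiple of $Q$. Then $N>d_2$ and $n\geq\kappa+3$. Note that $\Sigma^nK=\Sigma^NC$.

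Let $f\in\{\Sigma^NC,S^0\}$, let $g\in\{\Sigma^NC,R\wedge P_1\}$ be the Hurewicz image of $H_1(f)$, and put
$$y=\Phi^j(g)\in\{C,R\wedge P_{1-N}\}.$$
We first show that $y$ is spherical, of the form required by Lemma~\ref{lem:frob}.

The Thom equivalence for $R'$ carries the Hurewicz image of $H_{N-d_2}(f)$ to an element of $\{C,R'\wedge P_{-d_2}\}$. By (R) for $R'$, this element is spherical. Map it to $R\wedge P_{-d_1}$. By (iii), we find that the image of $y$ in $\{C,R\wedge P_{-d_1}\}$ is the Hurewicz image of $\lambda_{d_1}\circ z$, for some $z\in\{C,S^{-1}\}$.

The fibre of $R\wedge P_{1-N}\to R\wedge P_{-d_1}$ has no homotopy above degree $\ell-d_1-1$, and $\ell-d_1-1<-c$. So this map is injective on $\{C,-\}$. Hence $y$ is the Hurewicz image of $\lambda_{N-1}\circ z$.

Now collapse to $P_{-c}$. We see that $\Phi^j$ carries the Hurewicz image of $H_n(f)$ to that of $\lambda_c\circ z$. By (R), it is enough to show that $\lambda_c\circ z=0$. If $c\leq0$, then $\lambda_c$ is null, since $P_{-c}$ is $(-1)$-connected. If $c\geq\kappa+2$, then $\dim C<-1$, and so $z=0$. If $N$ is not a power of $2$, then Lemma~\ref{lem:frob} gives $\mu_D\circ z=0$, and (i) applies.
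\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:desusp}]
Suppose that $H_n\neq0$ for an infinite sequence of $n$ such that none of $n+1,\dots,n+\kappa+1$ is a power of $2$. By Proposition~\ref{prop:weight}, $\omega(n)$ is bounded on this sequence. After passing to a subsequence, we may write
$$n=\pm2^{e_1}\pm\dots\pm2^{e_r},$$
where $r$ and the signs are constant, and each exponent either is constant or tends to infinity. Let $-c$ be the sum of the constant terms. Then $N=n+c$ is eventually positive and divisible by any given power of $2$. Proposition~\ref{prop:near} shows that, eventually, $n+c$ is a power of $2$ and $1\leq c\leq\kappa+1$. This is a contradiction.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Consequences and Closing Remarks}\label{sec:conseq}

Condition (3) of Theorem~\ref{thm:main} involves a homotopy group in stem $n+k-1$. It may be replaced by a condition on a complex with only $k+2$ cells. Let $i\colon S^n\to P_n$ be the inclusion of the bottom cell, and let $A_{n,k}$ be the image of
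$$i_*\colon\pi_k^s\to\pi^s_{n+k}(P_n).$$
Write $A_{n,k}[2]$ for the subgroup of elements annihilated by $2$.

\begin{corollary}\label{cor:count}
Fix $k\geq1$. For all sufficiently large $k$-regular $n$, we have $M_\alpha\simeq M_\beta$ if and only if $i_*\alpha=\pm i_*\beta$. The number of homotopy types among the components of $\map(S^{n+k},S^n)$ is then
$$\tfrac12\big(\,|A_{n,k}|+|A_{n,k}[2]|\,\big),$$
and this expression is periodic in $n$. If, in addition, $nL$ is trivial over $\RP^{k+1}$, then $M_\alpha\simeq M_\beta$ if and only if $\alpha=\pm\beta$.
\end{corollary}

\begin{proof}
By (H3), there is an exact sequence
$$\pi^s_{2n+k}(S^n)\xrightarrow{h_n}\pi^s_{2n+k}(\Sigma^nP_n)\xrightarrow{\ \partial\ }\pi_{2n+k-1}(S^n).$$
The connecting map takes the bottom cell to a generator of the kernel of $\pi_{2n-1}(S^n)\to\pi^s_{n-1}$, so $\partial(i_*\alpha)=\pm\,w\circ\alpha$. Theorem~\ref{thm:desusp} for $K=S^k$ shows that $\partial$ is injective. The first assertion now follows from Theorem~\ref{thm:main}, and the formula counts the orbits of $\pm1$ on $A_{n,k}$.

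The map $i_*$ depends only on the $(n+k+1)$-skeleton of $P_n$, which is the Thom space of $nL$ over $\RP^{k+1}$. Up to suspension, this space is periodic in $n$. If the bundle is trivial, then the bottom cell is a retract of it, and $i_*$ is injective.
\end{proof}

\begin{example}
Take $k=3$, so that $\pi_3^s\cong\Z/24$ with generator $\nu$. The order of $[\nu,\iota]$ is tabulated in \cite[\S2]{GM08}. It is $24$ for $n\equiv0\pmod4$ with $n\geq16$. So for large $3$-regular $n$ divisible by $4$, the $24$ components of $\map(S^{n+3},S^n)$ fall into exactly $13$ homotopy types. In particular, $M_\nu$, $M_{5\nu}$, $M_{7\nu}$ and $M_{11\nu}$ are pairwise inequivalent, although their Whitehead products generate the same subgroup.

For $n\equiv2\pmod4$ with $n\geq6$, the order is $12$. Here Theorem~\ref{thm:even} and Proposition~\ref{prop:suff} suffice, and they give exactly $7$ homotopy types for every such $n\geq10$.
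\end{example}

The next example shows that the classification changes character outside the stable range.

\begin{example}\label{ex:unstable}
Let $p\geq5$ be prime, let $k=2p-3$, and let $n\geq4$ be even. Let $\alpha\in\pi_{n+k}(S^n)$ be the suspension of an element of order $p$ in $\pi_{2p}(S^3)$. This class is stably non-trivial. The product $[\alpha,\iota]$ has James--Hopf invariant $\pm2\alpha$, so it has order $p$. If $n\geq4p-2$, then Theorem~\ref{thm:even} shows that the components $M_{a\alpha}$, for $1\leq a\leq(p-1)/2$, are pairwise inequivalent.

If instead $n\leq2p-2$, then these components are all homotopy equivalent. For in this case $m\geq2n-1$, so the fibre of each evaluation fibration is a simple space with finite homotopy groups. Each component is therefore equivalent to the fibre product, over $S^n$, of its fibrewise localization at $p$ and its fibrewise localization away from $p$ \cite{May80}. Precomposition with a based self-map of $S^m$ of degree $a$ gives a map $M_\alpha\to M_{a\alpha}$ over $S^n$. It induces multiplication by $a$ on the homotopy groups of the fibres, so it identifies the localizations at $p$. Likewise, precomposition with a map of degree $p$ identifies the localizations of $M_\alpha$ and $M_{a\alpha}$ away from $p$ with that of $M_0$. Thus $M_\alpha\simeq M_{2\alpha}$, whereas $[2\alpha,\iota]\neq\pm[\alpha,\iota]$.
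\end{example}

\begin{remark}
The condition on powers of $2$ cannot be dropped from Theorem~\ref{thm:desusp}. For large $n\equiv5\pmod8$, the product $[\nu,\iota]$ vanishes exactly when $n=2^j-3$ \cite[\S2]{GM08}; the vanishing comes from Mahowald's family $\eta_j$ \cite{Mah77}. If the theorem held for $K=S^3$ in all large dimensions, then the proof of Corollary~\ref{cor:count} would make the vanishing of $[\nu,\iota]$ eventually periodic in $n$.

This does not show that Theorem~\ref{thm:main} fails in any such dimension. Whether Hansen's criterion holds for all $n\geq2k+3$ remains open. By Theorem~\ref{thm:even}, a counterexample with $n$ even would have $\alpha+\beta$ or $\alpha-\beta$ of order $2$.
\end{remark}

\end{document}
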